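\documentclass[12pt,reqno]{amsart}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
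\newcommand{\fp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sadm}{\operatorname{Sk}^{\mathrm{adm}}}
\newcommand{\Smod}{\operatorname{Sk}^{\mathrm{mod}}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\St}{St}

\title[Admissible and ordinary skein algebras]{Admissible and ordinary skein algebras\\ at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the skein algebra of a surface, defined in terms of tilting modules for a quantum group at an odd root of unity, with the admissible and the modified skein algebra of a tensor ideal. Brown and Ha\"ioun asked over which points of the character variety these algebras agree, and whether such points form an open dense set.

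For every simply connected simple group we show that all three algebras agree near each local system whose centraliser has a torus as identity component. These local systems form an open set, which is dense unless the surface is simply connected. It follows that the Azumaya theorem of Ganev, Jordan and Safronov holds for the ordinary skein algebra of a closed surface in all Lie types.

For $SL_n$ and the projective ideal we determine the locus exactly, on every surface: the admissible and the ordinary skein algebra have the same fibre over a local system if and only if it is multiplicity free.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

At a root of unity, the Kauffman bracket skein algebra of a surface has a large centre, which Bonahon and Wong related to the $SL_2$-character variety \cite{BW}. Their conjecture that a generic point of the centre carries a unique irreducible representation was proved by Frohman, Kania-Bartoszynska and L\^e \cite{FKL}, and in a stronger form by Ganev, Jordan and Safronov \cite{GJS}. In higher rank, central elements were constructed for $SL_n$ in \cite{BHi,KLW}, and the unicity theorem for $SL_3$ and punctured surfaces is in \cite{KW}.

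The methods of \cite{GJS}, and the invertibility theorem of Kinnear \cite{Ki}, apply to general groups. However, they concern the algebra obtained from factorisation homology \cite{BBJ}. By \cite{BH1} this is a skein algebra subject to an admissibility condition in the sense of Costantino, Geer and Patureau-Mirand \cite{CGP}: graphs have to contain an edge coloured by a projective object. In \cite{GJS} the passage back to the ordinary skein algebra is made only for $SL_2$.

Brown and Ha\"ioun \cite{BH2} have studied the maps between these algebras and found that in general they have kernels and cokernels. With a view to a type-independent proof of the Azumaya property, they ask \cite[Question\,1.1]{BH2}:
\begin{quote}
\textit{Over which points of the character variety does the comparison map induce an isomorphism of fibres? Do these points form an open dense set?}
\end{quote}
In this paper we answer the second question for all simple types, and the first one for $SL_n$ and the map from the admissible to the ordinary algebra. The principle behind both answers is that \textit{the admissibility condition can be seen only at local systems which have a non-zero flat nilpotent section.}

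\medskip

We fix once and for all
\begin{align*}
G &~:~ \text{a simply connected simple algebraic group over $\C$,}\\
q &~:~ \text{a primitive $\ell$-th root of unity,}\\
\cA &~:~ \text{the ribbon category of tilting modules for $G$ at $q$,}\\
\Sigma &~:~ \text{a compact connected oriented surface.}
\end{align*}
Here $\ell$ is odd, larger than the Coxeter number, coprime to $|Z(G)|$, and coprime to $3$ in type $G_2$. For $SL_2$ this allows all odd $\ell\ge3$, and the skein algebra $\Sk(\Sigma)$ of $\cA$ is the Kauffman bracket skein algebra.

\subsection{The toral locus}

A tensor ideal $\cI\subset\cA$ gives rise to two further algebras and two canonical maps,
\begin{equation}\label{eq:maps}
\Sadm_\cI(\Sigma)\xrightarrow{~\iota~}\Sk(\Sigma)\xrightarrow{~\Res~}\Smod_\cI(\Sigma)\ .
\end{equation}
The admissible skein algebra on the left is spanned by admissible graphs and need not have a unit. The modified skein algebra on the right is unital, and for the ideal $\Proj$ of projective objects it is the algebra studied in \cite{GJS}. The arrow in \cite[Question\,1.1]{BH2} has the direction of $\iota$, while the motivation given there refers to the target of $\Res$. We therefore treat both maps.

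The quantum Frobenius makes all three algebras into modules over a ring $\cZ$ whose spectrum contains the character variety $\Ch_G(\Sigma)$, see Section~\ref{sec:skein}. We write $\iota_p$ and $\Res_p$ for the induced maps on the fibres over $p\in\Ch_G(\Sigma)$. Let us call $p$ \emph{toral} if the identity component of the centraliser of a completely reducible representation $\pi_1(\Sigma)\to G$ in the class $p$ is a torus (possibly trivial).

\begin{theorem}\label{thm:main}
Let $\cI\subset\cA$ be a non-zero tensor ideal and let $p\in\Ch_G(\Sigma)$ be toral. Then there is $f\in\cZ$ with $f(p)\neq0$ such that $\iota$ and $\Res$ become isomorphisms after inverting $f$. In particular, $\iota_p$ and $\Res_p$ are isomorphisms. The toral points form an open subset of $\Ch_G(\Sigma)$, which is dense unless $\Sigma$ is simply connected.
\end{theorem}

Points with centraliser $Z(G)$ are called \emph{good}. They are toral, and so we obtain the application proposed in \cite{BH2}.

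\begin{corollary}\label{cor:azumaya}
Let $\Sigma$ be closed of genus at least two, and let $(G,q)$ in addition satisfy the assumptions of \cite{GJS}. Then $\Sk(\Sigma)$ is Azumaya over the good locus of $\Ch_G(\Sigma)$. In particular, there is exactly one irreducible representation of $\Sk(\Sigma)$ over each good point.
\end{corollary}

\subsection{Sharpness}

For $G=SL_n$, a point is toral if and only if the irreducible summands of the corresponding semisimple local system are pairwise non-isomorphic, that is, if the local system is \emph{multiplicity free}.

\begin{theorem}\label{thm:SLn}
Let $G=SL_n$ and $\cI=\Proj$. For every $\Sigma$ and every $p\in\Ch_G(\Sigma)$, the map $\iota_p$ is an isomorphism if and only if $p$ is multiplicity free.
\end{theorem}

For the Kauffman bracket, the exceptional points are thus exactly the central characters $\pi_1(\Sigma)\to\{\pm1\}$.

Two points remain undecided. Outside type $A$, we prove the converse of Theorem~\ref{thm:main} only for surfaces with boundary and monodromy groups which are connected modulo the centre (Corollary~\ref{cor:connected}). And for closed $\Sigma$ we do not determine whether $\Res_p$ is an isomorphism at non-toral points. If $\Sigma$ has boundary and $\cI=\Proj$, then it always is (Remark~\ref{rem:res}).

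\subsection{Outline of the proofs}

In Section~\ref{sec:skein} we show that $\iota_p$ is an isomorphism exactly if the empty skein is admissible near $p$. For surfaces with boundary and $\cI=\Proj$, this happens if and only if a certain finite-dimensional algebra $L_x$ is projective as a module over the small quantum group.

In Section~\ref{sec:toral} we use naturality of the holonomy to show that the support variety of $L_x$ consists of nilpotent elements fixed by the monodromy. This gives Theorem~\ref{thm:main}.

Section~\ref{sec:converse} contains the converse. We restrict to a Borel subalgebra, where supports are known to have the tensor product property \cite{NVY}, and show that the monodromies which keep a given nilpotent element in the support are closed under multiplication. Closed surfaces are reduced to handlebodies by a density lemma, which is proved in Appendix~\ref{app}.

\medskip\noindent
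\textbf{Conventions.} All linear structures are over $\C$. We fix a maximal torus and a Borel subgroup $T\subset B\subset G$. The Lie algebras of $G$ and $B$ are $\fg$ and $\fb$, the nilradical of $\fb$ is $\fn$, and $\cN\subset\fg$ is the nilpotent cone. The adjoint action of $g\in G$ on $e\in\fg$ is written $ge$. The fractional powers of $q$ in the ribbon structure are chosen to be $\ell$-th roots of unity.

\section{Skein algebras and tensor ideals}\label{sec:skein}

In this section we describe the skein module of a handlebody in terms of the quantum coordinate algebra and define the action of $\cZ$. We then translate the comparison problem into a question about the small quantum group.

\subsection{Quantum groups}

The following facts are standard, see \cite{APW,Pa,Ja,DL}. Let $U$ be Lusztig's quantum group, $u\subset U$ the small quantum group, and $\cC$ the category of locally finite $U$-modules of type $1$. The quantum Frobenius identifies rational $G$-modules, via $W\mapsto\Fr^*W$, with those objects of $\cC$ on which $u$ acts trivially. On such objects the twist is trivial, and their braiding with any object of $\cC$ is the flip map. We have
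\begin{equation}\label{eq:HS}
\Ext^i_\cC(\Fr^*W,M)\cong\Hom_G\big(W,H^i(u,M)\big)\ .
\end{equation}
Tensor products of modules with good filtrations have good filtrations, and $\Hom_U(\one,-)$ is exact on short exact sequences of such modules. Finite-dimensional projective objects of $\cC$ are injective, tilting, and projective over $u$. The Steinberg module $\St$ is one of them. They form the tensor ideal $\Proj\subset\cA$.

Let $\cL=\int^{V}V^*\otimes V$ be the coend over all finite-dimensional $V\in\cC$. This is the quantum coordinate algebra $\cO_q(G)$ with the adjoint action. It is an algebra in $\cC$, and its coproduct $\cL\to\cL\otimes\cL$ is $U$-linear. The matrix coefficients of the modules $\Fr^*W$ span a central Hopf subalgebra $\cO(G)\subset\cO_q(G)$, over which $\cO_q(G)$ is finitely generated and projective. Since $\cO(G)$ braids trivially, multiplication by its elements is the same in $\cL$ and in $\cO_q(G)$. For $y\in G$ with maximal ideal $\fm_y$ we set $\cL_y=\cL/\fm_y\cL$.

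\subsection{Handlebodies}

For an oriented three-manifold $M$, let $\Sk(M)$ be the span of $\cA$-coloured ribbon graphs in $M$ modulo skein relations, and put $\Sk(\Sigma)=\Sk(\Sigma\times[0,1])$. Cutting a handlebody $H$ of genus $r$ along a system of discs gives the usual description
\[
\Sk(H)=\int^{T_1,\dots,T_r\in\cA}\Hom_U\big(\one,T_1^*\otimes T_1\otimes\dots\otimes T_r^*\otimes T_r\big)\ .
\]
We abbreviate
\[
L=\cL^{\otimes r}\ ,\qquad F=\cO(G^r)\subset L\ .
\]
For $SL_2$ the next lemma is a consequence of \cite[Thm.\,4.4]{BH2}.

\begin{lemma}\label{lem:handle}
Taking matrix coefficients gives an isomorphism $\Sk(H)\cong L^U$. Moreover, $\cL$ is spanned by matrix coefficients of tilting modules.
\end{lemma}

\begin{proof}
Fix a finite saturated set of dominant weights, and let $S$ be the corresponding quasi-hereditary quotient of $U$. The dual $S^*\subset\cL$ has a good filtration as a module over the quasi-hereditary algebra $S^e=S\otimes S^{\mathrm{op}}$, and $\cL$ is the union of the $S^*$. Consider the bar complex
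\[
B_k=\bigoplus T_0^*\otimes\Hom_U(T_1,T_0)\otimes\dots\otimes\Hom_U(T_k,T_{k-1})\otimes T_k\ ,
\]
where the $T_j$ run over the indecomposable tilting $S$-modules. Augment it by $B_{-1}=S^*$.

For tilting $S$-modules $X,Y$ we have $\Hom_{S^e}(X^*\boxtimes Y,S^*)=\Hom_U(Y,X)$, and $\Hom_{S^e}(X^*\boxtimes Y,B_\bullet)$ is the augmented bar resolution of this space. It is therefore exact. A projective $S^e$-module $P$ has a finite coresolution by tilting $S^e$-modules, and these have no higher extensions with the $B_k$. Hence $\Hom_{S^e}(P,B_\bullet)$ is exact, and so is $B_\bullet$. In particular $B_0\to S^*$ is onto. As $S^e$ has finite global dimension, dimension shifting shows that all modules of cycles in $B_\bullet$ have good filtrations.

Now restrict to the adjoint action of $U$, and let $N$ be a directed union of modules with good filtrations. By the tensor product theorem, $\Hom_U(\one,B_\bullet\otimes N)$ is exact. Passing to the limit over $S$ we obtain
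\[
\int^{T\in\cA}\Hom_U(\one,T^*\otimes T\otimes N)\cong\Hom_U(\one,\cL\otimes N)\ .
\]
Apply this to each of the $r$ factors in turn.
\end{proof}

In particular, $\Sk(H)$ contains the ring $F^G$ of functions on $\Ch_G(H)=G^r/\!\!/G$.

\begin{lemma}\label{lem:natural}
An orientation preserving embedding of handlebodies $H\to H'$ sends $\cO(\Ch_G(H))\subset\Sk(H)$ to $\cO(\Ch_G(H'))\subset\Sk(H')$, by pullback of functions.
\end{lemma}

\begin{proof}
After an isotopy, the $0$-handle of $H$ lies in that of $H'$, and the $1$-handles of $H$ form a ribbon tangle in $H'$. Colour this tangle by arbitrary finite-dimensional modules $V_1,\dots,V_r$ and take matrix coefficients. The resulting maps $\bigotimes_iV_i^*\otimes V_i\to L'$ are dinatural, so they define a morphism $L\to L'$. On invariants it is the map $\Sk(H)\to\Sk(H')$. If all $V_i$ are Frobenius pullbacks, then crossings are flips and twists are trivial, and we get the classical map $F\to F'$.
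\end{proof}

Let $\Sigma^\circ=\Sigma$ if $\Sigma$ has boundary, and let $\Sigma^\circ$ be the complement of an open disc otherwise. Then $\Sigma^\circ\times[0,1]$ is a handlebody, of genus $r$ say. The surface makes $L$ into an algebra in $\cC$ whose product induces stacking on $L^U$ \cite{BBJ,BH2}, and $F$ is central in $L$ \cite{GJS}. We set
\[
\cZ=F^G\longrightarrow L^U=\Sk(\Sigma^\circ)\twoheadrightarrow\Sk(\Sigma)\ .
\]
The image of $\cZ$ is central. Since $L^u$ is a finite $F$-module and $G$ is reductive, $\Sk(\Sigma)$ is a finite $\cZ$-module. The variety $\Ch_G(\Sigma)$ is closed in $\operatorname{Spec}\cZ$. If the action of $\cZ$ factors through $\cO(\Ch_G(\Sigma))$, as it does for $SL_2$ by \cite{BW}, our fibres are the reduced skein algebras of \cite{BH2}. We will not need this factorisation.

\subsection{The comparison maps}

A tensor ideal $\cI\subset\cA$ is a full subcategory closed under direct summands and under tensor products with objects of $\cA$. A graph is \emph{admissible} if it has an edge coloured by an object of $\cI$. The space $\Sadm_\cI(\Sigma)$ is spanned by admissible graphs in $\Sigma\times[0,1]$, modulo those skein relations which leave part of such an edge outside the ball where they are applied \cite{CGP}. Stacking makes it an algebra and a bimodule over $\Sk(\Sigma)$. The map $\iota$ forgets admissibility, and
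\begin{equation}\label{eq:bimod}
\iota(b)\,a=b\,a=b\,\iota(a)\qquad\text{for } a,b\in\Sadm_\cI(\Sigma)\ .
\end{equation}

The admissible skein category has as objects the finite sets of coloured points in $\Sigma$ with at least one colour in $\cI$. Let $\Dist$ be the presheaf on it which assigns to $X$ the admissible skeins from $X$ to $\emptyset$. The modified skein algebra $\Smod_\cI(\Sigma)$ is the algebra of natural endomorphisms of $\Dist$, and $\Res(s)$ acts by stacking $s$ on top \cite{BH1}. We regard the three algebras in \eqref{eq:maps} as right $\cZ$-modules.

Call $f\in\cZ$ \emph{$\cI$-admissible} if its image in $\Sk(\Sigma)$ lies in the image of $\iota$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item If $f\in\cZ$ is $\cI$-admissible, then $f$ annihilates the kernels and cokernels of $\iota$ and of $\Res$.
\item The map $\iota_p$ is an isomorphism if and only if there is an $\cI$-admissible $f$ with $f(p)\ne0$.
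\item If $f$ is $\Proj$-admissible, it is $\cI$-admissible for every non-zero $\cI$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $f=\iota(a)$. Then $sf=\iota(sa)$ for $s\in\Sk(\Sigma)$, and $bf=\iota(b)a$ for $b\in\Sadm_\cI(\Sigma)$ by \eqref{eq:bimod}. This proves the claim for $\iota$.

Cutting $a$ at a level which meets an $\cI$-coloured edge, we write $a=\sum_jv_j\circ w_j$ with skeins $w_j\colon\emptyset\to X_j$ and $v_j\in\Dist(X_j)$. If $\Res(s)=0$, then $s\circ v_j=0$ for all $j$, and so $sf=0$. If $\eta\in\Smod_\cI(\Sigma)$ and $v\in\Dist(Y)$, naturality of $\eta$ with respect to $w_j\circ v\colon Y\to X_j$ gives
\[
\eta(f\circ v)=\sum_j\eta(v_j)\circ w_j\circ v\ .
\]
Thus $\eta\Res(f)=\Res\big(\sum_j\eta(v_j)\circ w_j\big)$.

(2) One direction follows from (1). If $\iota_p$ is onto, then the finite $\cZ$-module $\operatorname{coker}\iota$ has zero fibre at $p$. By Nakayama's lemma it is annihilated by some $f$ with $f(p)\ne0$. Applied to the empty skein, this says that $f$ is admissible.

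(3) We have $\Proj\subset\cI$ by the argument of \cite[Lem.\,4.4.1]{GKP} and \cite[Prop.\,2.4]{BGR}: for $0\ne X\in\cI$ and $P$ projective, the epimorphism $X^*\otimes X\otimes P\to P$ splits.
\end{proof}

From now on, admissible means $\Proj$-admissible.

\begin{remark}\label{rem:res}
If $\Sigma$ has boundary, then $\Smod_{\Proj}(\Sigma)=L^U$ by \cite{BBJ,BH1}. So in this case Lemma~\ref{lem:handle} says that $\Res$ is an isomorphism.
\end{remark}

\begin{example}
For the annulus we have $\Sk(\Sigma)=\cO(T)^W$, with $W$ the Weyl group, and $\cZ\to\Sk(\Sigma)$ is pullback along $t\mapsto t^\ell$. Let $d=\prod_\alpha(1-\alpha)$, where the product is over all roots. The image of $d$ is $\prod_\alpha(1-\alpha^\ell)=d\cdot(\operatorname{ch}\St)^2$, and $\operatorname{ch}\St$ is a loop coloured by $\St$. So the empty skein is admissible wherever the holonomy is regular semisimple. For the annulus these are exactly the toral points.
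\end{example}

\subsection{A criterion for admissibility}

For $x=(x_1,\dots,x_r)\in G^r$, the quotient $L_x=L/\fm_xL$ is a finite-dimensional algebra in the category of $u$-modules. As a $u$-module,
\[
L_x=\cL_{x_1}\otimes\dots\otimes\cL_{x_r}\ .
\]

\begin{proposition}\label{prop:criterion}
Suppose that $\Sigma$ has boundary. The set
\[
Y=\{x\in G^r\mid L_x\text{ is not projective over }u\}
\]
is closed and $G$-stable. Its image in $G^r/\!\!/G$ is the common zero set of the admissible elements of $\cZ$.
\end{proposition}

\begin{proof}
We first claim that $v\in L^U$ lies in the image of $\iota$ if and only if $v\colon\one\to L$ factors through a finite-dimensional projective object. Given an admissible graph, drag part of an edge with projective colour $P$ into the $0$-handle. This exhibits the graph as a composite $\one\to P^*\otimes P\to L$. Conversely, by Lemma~\ref{lem:handle} a morphism $P\to L$ lifts to a finite sum of objects $\bigotimes_iT_i^*\otimes T_i$. So a composite $\one\to P\to L$ is a sum of graphs with a $P$-coloured edge.

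Fix an embedding $\one\to P_0=\St\otimes\St^*$. Projectives are injective, so $v$ factors through a projective if and only if it extends to $P_0$. The same holds over $u$. There, the invariant vectors which factor through a projective are those in $\Lambda L$, where $\Lambda$ is a non-zero left integral of $u$. Thus $\Lambda L$ is the image of the map of rational $G$-modules $\Hom_u(P_0,L)\to L^u$. Taking $G$-invariants shows that the image of $\iota$ is $(\Lambda L)^G$. The admissible elements of $\cZ$ therefore form the ideal $\mathfrak{a}^G$, where $\mathfrak{a}=F\cap\Lambda L$ is a $G$-stable ideal of $F$.

Since $G$ is reductive, it remains to show that $Y$ is the zero set of $\mathfrak{a}$. If $f\in\mathfrak{a}$ and $f(x)\ne0$, then $1\in\Lambda L_x$. The unit of the algebra $L_x$ then factors through the regular module, so $L_x$ is a retract of the projective module $u\otimes L_x$.

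Conversely, if $L_x$ is projective, then $1\in L_x^u=\Lambda L_x$. Choose $a\in L$ such that $c=\Lambda a$ is congruent to $1$ modulo $\fm_xL$. By the Cayley--Hamilton theorem there is $c'\in F[c]$ such that $f=cc'$ lies in $1+\fm_x\subset F$. As $c'$ is $u$-invariant, $f=\Lambda(ac')\in\mathfrak{a}$.
\end{proof}

\section{Isomorphism over the toral locus}\label{sec:toral}

We recall the facts on support varieties that will be used, bound the support of $L_x$ from above, and deduce Theorem~\ref{thm:main}.

\subsection{Support varieties}

For a Hopf subalgebra $A\subset u$ we write $H_A=H^{\mathrm{even}}(A,\C)$, and $X_A$ for its maximal spectrum. Ginzburg and Kumar \cite{GK} showed that
\[
H_u=\cO(\cN)\ ,\qquad H^2(u,\C)=\fg^*\ ,\qquad H_{u(\fb)}=\cO(\fn)\ .
\]
These identifications are equivariant for $G$ and $B$, and restriction from $u$ to $u(\fb)$ is restriction of functions. Moreover $H^*(u,V)$ is a finite $H_u$-module for finite-dimensional $V$, see also \cite{BNPP}. By coinduction, $H^*(A,V)$ is then finite over $H_u$ for all $A$.

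For a bounded complex $V$ of finite-dimensional $A$-modules, the support $\sigma_A(V)\subset X_A$ is the zero set of the kernel of $H_A\to\Ext^*_A(V,V)$, $\zeta\mapsto\zeta\otimes\mathrm{id}_V$. We use the following standard properties, see e.g.\ \cite{FW,BIK}.
\begin{itemize}
\item[(S1)] $\sigma_A(V)$ is the support of the $H_A$-module $\bigoplus_S\Ext^*_A(S,V)$, with $S$ running over the simple modules. The complexes supported in a given closed subset form a thick subcategory. Those supported at the origin are the perfect complexes, which for modules means projective.
\item[(S2)] For homogeneous $\zeta\in H_A$ we have $\sigma_A(\operatorname{cone}(\zeta)\otimes V)=\sigma_A(V)\cap\{\zeta=0\}$.
\item[(S3)] If $V$ is an algebra, then $\sigma_A(V)$ is the zero set of the kernel of the map $H_A\to H^*(A,V)$ induced by the unit. Equivalently, it is the support of $H^*(A,V)$.
\end{itemize}
For (S3), note that $\zeta\otimes\mathrm{id}_V$ and the image of $\zeta$ in $H^*(A,V)$ are obtained from each other by composing with the unit and the product of $V$.

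\subsection{Holonomy and supports}

Let $\fg^x$ denote the subspace of $\fg$ fixed by all entries of $x\in G^r$.

\begin{proposition}\label{prop:upper}
We have $\sigma_u(L_x)\subset\cN\cap\fg^x$.
\end{proposition}

\begin{proof}
For $V\in\cC$ let $\delta_V\colon V\to V\otimes\cL$ be the coaction. For finite-dimensional $V$ this is the composite $V\to V\otimes V^*\otimes V\to V\otimes\cL$. It is a natural transformation between exact functors on $\cC$, and $\delta_\one$ is the unit $\eta$ of $\cL$. On $V=\Fr^*W$ it is the classical coaction of $\cO(G)$.

By \eqref{eq:HS}, the identity of $\fg^*=H^2(u,\C)$ comes from a class $\kappa\in\Ext^2_\cC(\Fr^*\fg^*,\one)$. Naturality of $\delta$ gives
\[
\eta\circ\kappa=(\kappa\otimes\mathrm{id}_\cL)\circ\delta_{\Fr^*\fg^*}\ \in\ \Ext^2_\cC(\Fr^*\fg^*,\cL)\ .
\]
Restrict this identity to $u$, project to $\cL_y$, and evaluate on $\xi\in\fg^*$. The coaction sends $\xi$ to $y\xi\otimes1\in\fg^*\otimes\cL_y$. Hence $\xi$ and $y\xi$ have the same image in $H^2(u,\cL_y)$.

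The unit of $L_x$ factors through that of each $\cL_{x_i}$. So all classes $\xi-x_i\xi$ vanish in $H^2(u,L_x)$. Their common zero set in $\cN$ is $\cN\cap\fg^x$, and we conclude by (S3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x\in G^r$ lie in the closed orbit over $p$. Its stabiliser is reductive and has Lie algebra $\fg^x$. Therefore $p$ is toral if and only if $\cN\cap\fg^x=0$.

In this case $L_x$ is projective, by Proposition~\ref{prop:upper} and (S1). A closed $G$-stable set whose image contains $p$ contains the closed orbit over $p$, so $p$ is not in the image of $Y$. By Proposition~\ref{prop:criterion} there is $f\in\cZ$ with $f(p)\ne0$ which is admissible for $\Sigma^\circ$, and hence for $\Sigma$. The first two claims now follow from Lemma~\ref{lem:local}.

The set $\{x\mid\cN\cap\fg^x\ne0\}$ is $G$-stable, and it is closed because $\mathbb{P}(\cN)$ is complete. Its image in $G^r/\!\!/G$ is closed and consists of the non-toral points. So the toral locus is open. The variety $\Ch_G(\Sigma)$ is irreducible: this is clear if $\Sigma$ has boundary, and it is proved in \cite{Ri} for the torus and in \cite{Li} for higher genus. If $\Sigma$ is not simply connected, then $\pi_1(\Sigma)$ surjects onto $\mathbb{Z}$. Sending $1\in\mathbb{Z}$ to a regular semisimple element gives a toral point, which proves density.
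\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:azumaya}]
By \cite{BH1}, $\Smod_{\Proj}(\Sigma)$ is the quantised character variety of \cite{GJS}. It is shown there to be Azumaya over the good locus. The algebra map $\Res$ is an isomorphism in a neighbourhood of each good point by Theorem~\ref{thm:main}.
\end{proof}

\section{The converse}\label{sec:converse}

To show that $L_x$ is not projective over $u$, it is enough to show this over $u(\fb)$. We abbreviate $\sigma_\fb=\sigma_{u(\fb)}$, so that $\sigma_\fb(V)\subset\fn$. The advantage of $u(\fb)$ is the theorem of Nakano, Vashaw and Yakimov \cite{NVY}, which holds under our assumptions on $\ell$: for finite-dimensional $u(\fb)$-modules,
\begin{equation}\label{eq:TPP}
\sigma_\fb(V\otimes V')=\sigma_\fb(V)\cap\sigma_\fb(V')\ .
\end{equation}
It does not matter here on which side $H_{u(\fb)}$ acts. Indeed, every class is restricted from $u$, and the $R$-matrix braids $u$-modules with $u(\fb)$-modules.

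The disadvantage is that the monodromy need not lie in a Borel subgroup. We deal with this first. Comparing supports over all Borel subalgebras through the Springer resolution is an idea of Negron and Pevtsova \cite{NP}.

\subsection{Changing the Borel subalgebra}

For a simple root $\alpha$, let $P\supset B$ be the corresponding minimal parabolic subgroup. Write $\fp$ for its Lie algebra, $\fl$ for the standard Levi subalgebra, and $\fn_\alpha$ for the nilradical of $\fp$. The Lusztig forms of $\fb$ and $\fp$ act on the cohomology of $u(\fb)$ and $u(\fp)$ through rational actions of $B$ and $P$ \cite{GK,BNPP}.

\begin{lemma}\label{lem:family}
For $A=u(\fb)$, respectively $A=u(\fp)$, the set
\[
\{(y,z)\in G\times X_A\mid z\in\sigma_A(\cL_y)\}
\]
is stable under $B$, respectively $P$, acting on $G$ by conjugation.
\end{lemma}

\begin{proof}
Let $M$ be a finite $\cO(G)$-module with a commuting action of $A$. Each radical layer of $M$ as an $A$-module is a sum of terms $S\otimes M_S$, with $S$ simple and $M_S$ finite over $\cO(G)$. Hence $H^*(A,M)$ is finite over $\cO(G)\otimes H_A$.

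If $f\in\cO(G)$ is not a zero divisor on $M$, the long exact sequence and Nakayama's lemma show that the support of $H^*(A,M/fM)$ is the intersection of the support of $H^*(A,M)$ with $\{f=0\}$. Localise at $y$ and apply this to a regular sequence generating $\fm_y$, using that $\cL$ is flat over $\cO(G)$. By (S3), the set in the statement is the support of $H^*(A,\cL)$. This module is equivariant.
\end{proof}

\begin{lemma}\label{lem:borel}
Let $y,g\in G$, and let $e\in\fn$ be such that $ge\in\fn$. If $e\in\sigma_\fb(\cL_y)$, then $ge\in\sigma_\fb(\cL_{gyg^{-1}})$.
\end{lemma}

\begin{proof}
For $g\in B$ this is Lemma~\ref{lem:family}. Next, let $g\in P$ and $e\in\fn_\alpha$ for some simple root $\alpha$. The composite $\fn\to X_{u(\fp)}\to\cN$ is the inclusion, so we may view $\fn$ as a closed subset of $X_{u(\fp)}$. Let $E\subset X_{u(\fp)}$ be the zero set of the classes of positive degree inflated along $u(\fp)\to u(\fl)$. It is $P$-stable.

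We have $\fn_\alpha\subset E$. Indeed, the restriction to $u(\fb)$ of an inflated class of positive degree comes from $u(\fb\cap\fl)$. Its $T$-weights are thus non-zero multiples of $\alpha$. As $\alpha$ is simple, functions on $\fn$ of such weights vanish on $\fn_\alpha$.

We claim that every finite-dimensional $u(\fp)$-module $V$ satisfies
\begin{equation}\label{eq:sandwich}
\sigma_{u(\fp)}(V)\cap E\ \subset\ \sigma_\fb(V)\ \subset\ \sigma_{u(\fp)}(V)\ .
\end{equation}
The second inclusion holds because a class annihilating $V$ still does so after restriction. For the first, let $K$ be the tensor product of the cones of a finite set of homogeneous generators of $H_{u(\fl)}$ of positive degree. By (S1) and (S2), $K$ is a perfect complex of $u(\fl)$-modules. So it lies in the thick subcategory generated by modules coinduced from $u(\fb\cap\fl)$. After inflation to $u(\fp)$, it lies in the thick subcategory generated by modules $\Coind_{u(\fb)}^{u(\fp)}N$. Now
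\[
(\Coind N)\otimes V\cong\Coind(N\otimes V)\ .
\]
By Shapiro's lemma and \eqref{eq:TPP}, this module is supported in $\sigma_\fb(N\otimes V)\subset\sigma_\fb(V)$. Hence so is $K\otimes V$, whose support is $\sigma_{u(\fp)}(V)\cap E$ by (S2). This proves \eqref{eq:sandwich}.

Our element $e$ lies in $\sigma_{u(\fp)}(\cL_y)\cap E$. By Lemma~\ref{lem:family} and \eqref{eq:sandwich}, its translate by $g$ in $X_{u(\fp)}$ lies in $\sigma_\fb(\cL_{gyg^{-1}})\subset\fn$. As $X_{u(\fp)}\to\cN$ is equivariant, this translate is $ge$.

In general, $\fb$ and $g^{-1}\fb$ are two points of the Springer fibre of $e$. Any two such points are joined by a chain of projective lines in the Springer fibre, each consisting of the Borel subalgebras of one minimal parabolic \cite[\S3.9]{St}. So there are $1=g_0,\dots,g_k\in Bg$ such that, for each $j$ and a suitable simple root $\alpha$, we have $g_{j+1}g_j^{-1}\in P$ and $g_je\in\fn_\alpha$. Apply the two cases above along this chain.
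\end{proof}

\subsection{Monodromies which preserve a point of the support}

For $e\in\fn$ we set
\[
S_e=\{y\in G\mid e\in\sigma_\fb(\cL_y)\}\ .
\]

\begin{lemma}\label{lem:product}
The set $S_e$ is closed under multiplication.
\end{lemma}

\begin{proof}
As $\cO(G)$ is a Hopf subalgebra, the coproduct induces a map of $u$-modules $\cL_{yz}\to\cL_y\otimes\cL_z$ which sends $1$ to $1\otimes1$. By (S3) and \eqref{eq:TPP},
\[
\sigma_\fb(\cL_{yz})\supset\sigma_\fb(\cL_y\otimes\cL_z)=\sigma_\fb(\cL_y)\cap\sigma_\fb(\cL_z)\ .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tori}
The set $S_e$ contains $Z(G)$ and every torus in the centraliser of $e$.
\end{lemma}

\begin{proof}
Let $t$ be an element of $Z(G)$ or of such a torus. Then $t$ is central in a Levi subgroup $M$ with $e\in\operatorname{Lie}M$. By Lemma~\ref{lem:borel} we may conjugate $t$ and $e$ simultaneously. So we can assume that $M$ is the standard Levi subgroup of a set $J$ of simple roots and that $e$ lies in $\fn_M=\fn\cap\operatorname{Lie}M$. Let $u(\fb_M)\subset u(\fb)$ be the Hopf subalgebra generated by the Cartan part and the $E_\alpha$ with $\alpha\in J$.

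We have $Z(M)=Z(G)\,Z(M)^\circ$, and $\ell$ is coprime to $|Z(G)|$. So there is $s\in Z(M)$ with $s^\ell=t$. Let $s$ act on each object of $\cC$ by the scalar $\lambda(s)$ on the weight space of weight $\lambda$. This action is compatible with tensor products, commutes with $u(\fb_M)$, and on $\Fr^*W$ it is the action of $t$ on $W$. Evaluation of matrix coefficients at $s$ is therefore a character of $\cO_q(G)$ which is invariant under the adjoint action of $u(\fb_M)$ and restricts to evaluation at $t$ on $\cO(G)$. It descends to a $u(\fb_M)$-linear map $\cL_t\to\C$ which splits the unit.

Consequently, a class in $H_{u(\fb)}$ which vanishes in $H^*(u(\fb),\cL_t)$ restricts to zero in $H^*(u(\fb_M),\C)$. Grade $u(\fb)$ by the number of generators $E_\alpha$ with $\alpha\notin J$. The part of degree zero is $u(\fb_M)$, so restriction in cohomology is the projection to degree zero. This is the map $\cO(\fn)\to\cO(\fn_M)$. The class thus vanishes at $e$, and $e\in\sigma_\fb(\cL_t)$ by (S3).
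\end{proof}

\begin{proposition}\label{prop:lower}
Let $Q\subset G$ be a connected reductive subgroup which centralises a non-zero nilpotent element of $\fg$. If $x_1,\dots,x_r\in Z(G)\,Q$, then $x\in Y$.
\end{proposition}

\begin{proof}
Since $Y$ is $G$-stable, we can assume that the nilpotent element $e$ lies in $\fn$. The group $Q$ is generated by its tori, so $Z(G)\,Q\subset S_e$ by Lemmas~\ref{lem:product} and~\ref{lem:tori}. Now \eqref{eq:TPP} gives $e\in\bigcap_i\sigma_\fb(\cL_{x_i})=\sigma_\fb(L_x)$. Hence $L_x$ is not projective over $u(\fb)$, and so it is not projective over $u$.
\end{proof}

\begin{corollary}\label{cor:connected}
Let $\Sigma$ have boundary and let $\cI=\Proj$. Suppose that $p$ is the class of a completely reducible representation whose image has connected Zariski closure in $G/Z(G)$. Then $\iota_p$ is an isomorphism if and only if $p$ is toral.
\end{corollary}

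\begin{proof}
If $p$ is not toral, apply Proposition~\ref{prop:lower} to the identity component $Q$ of the Zariski closure of the image in $G$. Then use Proposition~\ref{prop:criterion} and Lemma~\ref{lem:local}\,(2).
\end{proof}

\subsection{The case of \texorpdfstring{$SL_n$}{SLn}}

\begin{proof}[Proof of Theorem~\ref{thm:SLn}]
If $p$ is multiplicity free, then $\iota_p$ is an isomorphism by Theorem~\ref{thm:main}. Otherwise $p$ is the class of a representation on $V\oplus V\oplus V'$ with $V\neq0$. It takes values in
\[
R=SL_n\cap\{a\oplus a\oplus b\mid a\in GL(V),\ b\in GL(V')\}\ .
\]
Let $\mathcal{B}\subset\Hom(\pi_1(\Sigma),G)$ be the common zero set of the admissible elements of $\cZ$. By Lemma~\ref{lem:local}\,(2) it suffices to prove
\begin{equation}\label{eq:goal}
\Hom(\pi_1(\Sigma),R)\subset\mathcal{B}\ .
\end{equation}

\smallskip\noindent
\textit{Surfaces with boundary.} The group $R$ centralises the nilpotent endomorphism which maps the first copy of $V$ identically to the second. The group $GL(V)\times GL(V')$ is connected and contains the scalars, so it equals $\C^\times R^\circ$. Hence $R=Z(G)\,R^\circ$, and \eqref{eq:goal} follows from Propositions~\ref{prop:lower} and~\ref{prop:criterion}.

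\smallskip\noindent
\textit{Closed surfaces.} The set $\mathcal{B}$ is closed, and by Lemma~\ref{lem:natural} it is invariant under the mapping class group of $\Sigma^\circ$. Let $H$ be a handlebody with boundary $\Sigma$. The inclusion of a collar sends admissible graphs to admissible graphs, and by Lemma~\ref{lem:natural} it sends $f\in\cZ$ to its restriction to $\Ch_G(H)$. Since $H$ is a thickened surface with boundary, the first case gives
\begin{equation}\label{eq:handle}
\Hom(\pi_1(H),R)\subset\mathcal{B}\ .
\end{equation}
This settles the sphere, so let the genus be positive.

Put $D=SL(V)\times SL(V')$, and let $C\subset R$ consist of the elements for which $a$ and $b$ are scalars. Then $C$ is central in $R$ and $R=CD$. As $H_1(\Sigma)$ is free abelian, every homomorphism $\pi_1(\Sigma)\to R$ is a product $\chi\rho$ with $\chi\colon H_1(\Sigma)\to C$ and $\rho\colon\pi_1(\Sigma)\to D$.

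The group $C$ is the product of a finite cyclic group and a torus of dimension at most one. Those $\chi$ whose image is finite cyclic are Zariski dense: it is enough to choose the torus components of the values on a basis with orders coprime to each other and to the order of the cyclic factor. As $\mathcal{B}$ is closed, we may assume that $\chi$ has finite cyclic image. It then factors through a primitive class $H_1(\Sigma)\to\mathbb{Z}$, and hence through $\pi_1(H)$ for a suitable handlebody $H$.

Now $\{\rho\mid\chi\rho\in\mathcal{B}\}$ is the preimage of a closed subset of $\Ch_D(\Sigma)$. This subset is invariant under the stabiliser of $\chi$ in the mapping class group, which has finite index, and it contains $\Ch_D(H)$ by \eqref{eq:handle}. By Lemma~\ref{lem:dense} it is all of $\Ch_D(\Sigma)$. This proves \eqref{eq:goal}.
\end{proof}

\appendix

\section{Density of handlebody representations}\label{app}

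The following argument replaces Dehn twists by twist flows, as is done in the study of mapping class group dynamics on character varieties, see e.g.\ \cite{GX}.

\begin{lemma}\label{lem:dense}
Let $D$ be a product of special linear groups, $H$ a handlebody of genus $g\ge1$ with boundary $\Sigma$, and $\Gamma$ a subgroup of finite index in the mapping class group of $\Sigma$. Then $\Gamma\cdot\Ch_D(H)$ is Zariski dense in $\Ch_D(\Sigma)$.
\end{lemma}

\begin{proof}
Let $T_D\subset D$ be a maximal torus. For $g=1$, the variety $\Ch_D(\Sigma)$ is the image of $T_D\times T_D$ \cite{Ri}. For some $N>0$ the orbit contains all pairs $(t,t^{Nk})$ with $k\in\mathbb{Z}$, and these are dense.

Let $g\ge2$. The variety $\Ch_D(\Sigma)$ is irreducible \cite{Li}. Its locus of Zariski dense representations is smooth and symplectic, and $\Ch_D(H)$ meets this locus in a Lagrangian submanifold \cite{Go1}. Choose an irreducible component $X$ of the closure of $\Gamma\cdot\Ch_D(H)$ which contains $\Ch_D(H)$. After shrinking $\Gamma$, we can assume that it preserves $X$.

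\smallskip\noindent
\textit{Step 1.} Let $w$ be a primitive element of the free group $\pi_1(H)$. Every automorphism of $\pi_1(H)$ is induced by a diffeomorphism, so $w$ is represented by a non-separating simple closed curve $\gamma\subset\Sigma$. For a class function $\phi$ on $D$, put $\phi_\gamma(\rho)=\phi(\rho(\gamma))$. We claim that the Hamiltonian flow of $\phi_\gamma$ preserves $X$.

The map $X\to D/\!\!/D$, $\rho\mapsto[\rho(\gamma)]$, is dominant, since this is already so on $\Ch_D(H)$. For very general $\rho\in X$, each non-zero power of $\rho(\gamma)$ therefore generates a dense subgroup of a maximal torus $T_\rho$. Write $\pi_1(\Sigma)$ as an HNN extension along $\gamma$. For $z\in T_\rho$, let $\rho_z$ be obtained from $\rho$ by multiplying the image of the stable letter by $z$. The $k$-th power of the Dehn twist along $\gamma$ sends $\rho$ to $\rho_z$ with $z=\rho(\gamma)^k$. A power of this twist lies in $\Gamma$, so $\rho_z\in X$ for all $z\in T_\rho$. By \cite{Go2}, the Hamiltonian flow of $\phi_\gamma$ moves $\rho$ inside this family. The Hamiltonian vector field is thus tangent to $X$, which proves the claim.

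\smallskip\noindent
\textit{Step 2.} We show that the functions $\phi(\rho(w))$, with $w$ primitive, determine a generic point of $\Ch_D(H)$ up to finitely many choices. It suffices to treat $D=SL_m$. Let $y,x_2,\dots,x_g$ be the images of a basis of $\pi_1(H)$, with $y=\operatorname{diag}(\lambda_1,\dots,\lambda_m)$ generic. The $\lambda_s$ are determined up to order.

The words $x_2y^k$ are primitive. The $j$-th elementary symmetric function of the eigenvalues of $x_2y^k$ is
\[
\sum_{|I|=j}\Big(\prod_{s\in I}\lambda_s\Big)^k\Delta_I(x_2)\ ,
\]
where the $\Delta_I$ are the principal minors. Varying $k$ determines all $\Delta_I(x_2)$. Write $x=x_2$. The minors of size at most three give the entries $x_{ss}$, the products $x_{st}x_{ts}$, and the sums $x_{1s}x_{st}x_{t1}+x_{1t}x_{ts}x_{s1}$. The product of the two summands in such a sum is known as well. Conjugating by a diagonal matrix so that $x_{1s}=1$ for $s>1$, we see that only finitely many $x$ are possible. For $i\ge3$ the words $x_2y^kx_iy^l$ are primitive, and their traces determine the products $(x_2)_{st}(x_i)_{ts}$. Hence they determine $x_i$.

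\smallskip\noindent
\textit{Step 3.} By Step 2, the differentials of the functions $\phi_\gamma$ span the cotangent space of $\Ch_D(H)$ at a generic point. As $\Ch_D(H)$ is Lagrangian, their Hamiltonian vector fields at this point span the normal space. By Step 1, $X$ contains a non-empty open subset of $\Ch_D(\Sigma)$ in the analytic topology. Hence $X=\Ch_D(\Sigma)$.
\end{proof}

\end{document}
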